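\documentclass[10pt]{article}
\usepackage[a4paper,textwidth=15.75cm,textheight=23.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{font=\upshape,topsep=2pt,itemsep=0pt}
\setlist[enumerate,1]{label=(\arabic*)}
\setlist[itemize]{topsep=2pt,itemsep=0pt}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\EG}{\mathbf{E}}
\newcommand{\EGt}{\widetilde{\mathbf{E}}}
\newcommand{\rH}{\widetilde{H}}
\renewcommand{\Re}{\mathrm{Re}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator*{\colim}{colim}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
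\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\title{Bredon motivic cohomology of the complex numbers\\ via the punctured line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Heller, Voineagu, and {\O}stv{\ae}r describing the mod $2$ Bredon motivic cohomology ring of $\C$ for the group $C_2$. The whole ring is read off from the Gysin sequence of the sign representation. Isotropy separation, the periodicity theorem for Borel motivic cohomology, and the motivic cohomology of $\mathbf{B}C_2$ are not needed. The same sequence carries the result to every algebraically closed field of characteristic zero.

\paragraph{Mathematics Subject Classification 2020.}
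Primary: 14F42, 55P91. Secondary: 55N91, 55P42.
\end{abstract}

\tableofcontents

\section{Introduction}

Bredon motivic cohomology, constructed in \cite{HVO15,HVO19}, is the analogue for varieties with a group action of ordinary equivariant cohomology. Its coefficient ring for the group $C_2$, over $\C$ and modulo $2$, was determined by Heller, Voineagu, and {\O}stv{\ae}r \cite{HVO24}. Their proof splits the point into the universal free motivic space $\EG C_2$ and the cofiber $\EGt C_2$, and computes the cohomology of both. This uses Voevodsky's calculation for $\mathbf{B}C_2$ \cite[Theorem 6.10]{Voe}, the periodicity theorem \cite[Theorem 5.4]{HVO19}, and an analysis of Betti realization for $\EG C_2$ in three separate ranges of degrees. Deng and Voineagu \cite{DV}, in their work on the real numbers, simplified the computation for $\EG C_2$ within the same framework.

Here we replace the two infinite-dimensional spaces by one curve: the punctured affine line with the involution $z\mapsto -z$. The only cohomology computations we quote are those of a point, in motivic cohomology and in topological Bredon cohomology. We begin with the latter, since the answer is expressed in terms of it.

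\subsection{Bredon cohomology}

Let $\sigma$ be the sign representation, and let $\MM=H^\star_\Br(\pt,\underline{\Z/2})$, graded by $\mathrm{RO}(C_2)=\Z\oplus\Z\sigma$. By a theorem of Stong (see \cite[Appendix]{Car} or \cite[Proposition 6.2]{HK}),
\[
\MM=\Z/2[a,u]\oplus\NC,\qquad
\NC=\Z/2\Big\{\frac{\theta}{a^mu^n}\ :\ m,n\geq 0\Big\},
\]
with $|a|=\sigma$, $|u|=-1+\sigma$, and $|\theta|=2-2\sigma$. The class $a$ is represented by the inclusion $S^0\to S^\sigma$. Multiplication by $a$ or $u$ lowers the corresponding exponent in the denominator, and gives zero if that exponent is already $0$. The ideal $\NC$ has square zero.

For $i\geq 0$, let
\[
\B_i=\Z/2\Big\{\frac{\theta a^m}{u^n}\ :\ m\in\Z,\ 0\leq n<2i\Big\}.
\]
This is an $\MM$-module on which $a$ acts invertibly, $u$ acts by the rule above, and $\NC$ acts as zero. In particular $\B_0=0$. There are inclusions $\B_i\subset\B_{i+1}$ and maps $u^2\colon\B_{i+1}\to\B_i$. There is also a map
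\[
\beta_i\colon\B_i\to\MM,
\]
which sends $\theta a^m/u^n$ to the element of $\NC$ with the same name if $m\leq 0$, and to zero if $m>0$. The following facts are visible from the bases.
\begin{enumerate}[(M1)]
\item $\MM[a^{-1}]=\Z/2[a^{\pm1},u]$. For $i\geq1$, the $\MM[a^{-1}]$-module $\B_i$ is cyclic with annihilator $(u^{2i})$. It is generated by $g_i=\theta/(au^{2i-1})$, which has degree $(2i+1)-(2i+2)\sigma$.
\item The image of $\beta_i$ is the kernel of $u^{2i}\colon\MM\to\MM$.
\item $\MM$ and $\B_i$ have dimension at most one in each degree.
\end{enumerate}

\subsection{The computation}

A class in Bredon motivic cohomology has a bidegree $(V,w)$, where the cohomological degree $V$ and the weight $w$ both lie in $\mathrm{RO}(C_2)$. Betti realization identifies the weight zero part of the cohomology of $\C$ with $\MM$ (Proposition \ref{prop:integer}). We prove the main theorem of \cite{HVO24}, which is as follows.

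\begin{theorem}[Heller--Voineagu--{\O}stv{\ae}r]\label{thm:main}
As a graded $\MM$-algebra,
\[
H^{\star,\star}_{C_2}(\C,\underline{\Z/2})\cong
\MM[\xi,\tau_\sigma,\mu]/(\xi\mu-u^2)\ \oplus\ \bigoplus_{i,j\geq1}\B_i\Big\{\frac{\mu^i}{\tau_\sigma^j}\Big\},
\]
where $|\xi|=(-2+2\sigma,-1+\sigma)$, $|\tau_\sigma|=(0,\sigma)$, and $|\mu|=(0,1-\sigma)$. The first summand is a subalgebra. The other products are given by these rules, in which $x\in\B_i$.
\begin{enumerate}[(i)]
\item $\mu\cdot x\,\mu^i/\tau_\sigma^j=x\,\mu^{i+1}/\tau_\sigma^j$, using the inclusion $\B_i\subset\B_{i+1}$.
\item $\xi\cdot x\,\mu^i/\tau_\sigma^j=(u^2x)\,\mu^{i-1}/\tau_\sigma^j$, which is zero if $i=1$.
\item $\tau_\sigma\cdot x\,\mu^i/\tau_\sigma^j=x\,\mu^i/\tau_\sigma^{j-1}$ if $j\geq2$.
\item $\tau_\sigma\cdot x\,\mu^i/\tau_\sigma=\beta_i(x)\,\mu^i$.
\item Any two elements of the second summand have product zero.
\end{enumerate}
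\end{theorem}

Let $U=\A(\sigma)\setminus\{0\}$. The Gysin sequence compares the cohomology of $\C$ in the weights $w-\sigma$ and $w$, and its third term is the cohomology of $U$ in weight $w$. This term is easy to find, because $U/C_2\cong\Gm$ and the sign representation becomes trivial over $U$. For $w=b+q\sigma$ we get, up to a shift of degree,
\[
H^{\star,w}_{C_2}(U,\underline{\Z/2})\cong
\begin{cases}
H^\star_\Br(U(\C),\underline{\Z/2}) & b+q>0,\\
\MM & b+q=0,\\
0 & b+q<0.
\end{cases}
\]
The five lemma then gives the first summand in Theorem \ref{thm:main}. In weight $i-i\sigma$, restriction from $\C$ to $U$ is the map $u^{2i}\colon\MM\to\MM$. After inverting $a$, its cokernel is $\B_i$. This gives the second summand together with its products.

Several ingredients come from earlier work. From \cite{HVO24} we take the organization by $\MM$-modules, the use of Betti realization to detect classes, the induction in Proposition \ref{prop:integer}, and the count of monomials in Proposition \ref{prop:positive}. The cofiber sequences attached to $\A(n\sigma)\setminus\{0\}$ are recorded in \cite[\S2.3]{HVO19}. Voineagu \cite[\S4]{Voi} combined them with Voevodsky's calculation to study the weights with $b+q<0$. Lemma \ref{lem:unit} is an elementary counterpart of \cite[Theorem 5.4]{HVO19}, and the trivialization used to prove it is classical in topology; compare \cite[\S3]{Ati}. Our contribution is the observation that the case $n=1$ alone determines the ring, and the argument of Section \ref{sec:C} which extracts it.

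\medskip
\noindent\textbf{Outline.}
Section \ref{sec:prelim} states the results we quote and treats integer weights. Section \ref{sec:U} computes the cohomology of $U$, and Section \ref{sec:C} proves Theorem \ref{thm:main}. Section \ref{sec:fields} passes to other algebraically closed fields.

\medskip
\noindent\textbf{Notation.}
\begin{itemize}[label={$\cdot$}]
\item Coefficients are $\Z/2$ or $\underline{\Z/2}$ and are omitted from now on.
\item $H^{\star,\star}_{C_2}$, $H^{*,*}$, and $H^\star_\Br$ denote Bredon motivic, motivic, and topological Bredon cohomology. The index $\star$ runs over $\mathrm{RO}(C_2)$ and $*$ runs over $\Z$.
\item A weight is written $w=b+q\sigma$, and $\dim w=b+q$.
\item $U=\A(\sigma)\setminus\{0\}$, and $\pi$ is its structure map.
\item Over $\C$, we abbreviate $R_w=H^{\star,w}_{C_2}(\C)$ and $R_w(U)=H^{\star,w}_{C_2}(U)$.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

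Let $k$ be an algebraically closed field of characteristic zero.

\subsection{Equivariant motivic homotopy}

We work in the stable equivariant motivic homotopy category $\SH^{C_2}(k)$, with the invertible spheres $S^{V,w}$ indexed as in \cite[\S2.3]{HVO19}. Thus the simplicial sign sphere is $S^\sigma=S^{\sigma,0}$, and the Thom spaces of the trivial and the sign representation are $T=S^{2,1}$ and $T^\sigma=\A(\sigma)/U=S^{2\sigma,\sigma}$. The definitions of $S^\sigma$ and $T^\sigma$ give cofiber sequences
\begin{equation}\label{eqn:cof}
C_{2+}\to S^0\to S^\sigma
\qquad\text{and}\qquad
U_+\to S^0\to T^\sigma.
\end{equation}

\subsection{Bredon motivic cohomology}

The theory is represented by a ring spectrum $M\underline{\Z/2}$, so that $H^{V,w}_{C_2}(X)=[X_+,S^{V,w}\wedge M\underline{\Z/2}]$. The ring $H^{\star,\star}_{C_2}(X)$ is commutative \cite[Proposition 3.24]{HVO19}. We use two change-of-group isomorphisms \cite[Propositions 3.14--3.16]{HVO19}, natural in the smooth quasi-projective $C_2$-scheme $X$.
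\begin{enumerate}[(A)]
\item Forgetting the action gives $H^{V,w}_{C_2}(C_2\times X)\cong H^{\dim V,\dim w}(X)$.
\item If the action on $X$ is trivial or free, pullback along the quotient map gives $H^{n,b}(X/C_2)\cong H^{n,b}_{C_2}(X)$ for $n,b\in\Z$.
\end{enumerate}

Let $a\in H^{\sigma,0}_{C_2}(k)$ and $e\in H^{2\sigma,\sigma}_{C_2}(k)$ be the classes of the maps $S^0\to S^\sigma$ and $S^0\to T^\sigma$. By (A), the first sequence in \eqref{eqn:cof} yields a long exact sequence
\begin{equation}\label{eqn:a}
\cdots\to H^{V-\sigma,w}_{C_2}(X)\xrightarrow{a}H^{V,w}_{C_2}(X)\to H^{\dim V,\dim w}(X)\to H^{V+1-\sigma,w}_{C_2}(X)\to\cdots.
\end{equation}
The second yields the \emph{Gysin sequence}
\begin{equation}\label{eqn:e}
\cdots\to H^{V-2\sigma,w-\sigma}_{C_2}(k)\xrightarrow{e}H^{V,w}_{C_2}(k)\xrightarrow{\pi^*}H^{V,w}_{C_2}(U)\xrightarrow{\partial}H^{V+1-2\sigma,w-\sigma}_{C_2}(k)\to\cdots.
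\end{equation}
All maps in \eqref{eqn:e} are induced by maps of spectra, so they are $H^{\star,\star}_{C_2}(k)$-linear.

From ordinary motivic cohomology we need only
\begin{equation}\label{eqn:suslin}
H^{*,*}(k)=\Z/2[\tau],
\qquad
H^{n,b}(\Gm)\cong H^{n,b}(k)\oplus H^{n-1,b-1}(k).
\end{equation}
The first formula is due to Suslin \cite{Sus}; here $\tau$ is the generator of $H^{0,1}(k)=\{\pm1\}$. The second comes from the stable splitting $(\Gm)_+\simeq S^0\vee S^{1,1}$.

\subsection{Betti realization}

From here until Section \ref{sec:fields}, the base field is $\C$. Taking complex points defines an exact symmetric monoidal functor $\Re\colon\SH^{C_2}(\C)\to\SH^{C_2}$. It sends $S^{V,w}$ to $S^V$ and $M\underline{\Z/2}$ to the spectrum representing Bredon cohomology \cite[Theorems A.14 and A.29]{HVO19}. It therefore induces natural multiplicative maps
\[
\Re\colon H^{V,w}_{C_2}(X)\to H^V_\Br(X(\C)).
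\]
These carry (A), (B), \eqref{eqn:a}, and \eqref{eqn:e} to their topological counterparts. We have $\Re(a)=a$, and $\Re(e)=a^2$ because $S^0\to T^\sigma$ realizes to the inclusion $S^0\to S^{2\sigma}$.

Nonequivariantly, $\Re(\tau)=1$. So by \eqref{eqn:suslin}, realization to singular cohomology is bijective on $H^{*,b}(\C)$ for $b\geq0$, and on $H^{*,b}(\Gm)$ for $b\geq1$.

\begin{proposition}\label{prop:integer}
Let $b$ be an integer.
\begin{enumerate}
\item If $b<0$, then $R_b=0$ and $R_b(U)=0$.
\item The map $\pi^*\colon R_0\to R_0(U)$ is bijective.
\item $\Re\colon R_b\to\MM$ is bijective if $b\geq0$, and $\Re\colon R_b(U)\to H^\star_\Br(U(\C))$ is bijective if $b\geq1$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eqn:suslin} and the preceding paragraph, each assertion is true in ordinary motivic cohomology, with $\Gm$ in place of $U$. Both the underlying scheme of $U$ and the quotient $U/C_2$ are isomorphic to $\Gm$. Hence each assertion holds for the nonequivariant terms of \eqref{eqn:a} and, by (B), in the degrees $V\in\Z$. By the five lemma applied to \eqref{eqn:a}, it holds for all $V\in\Z+(p-1)\sigma$ if and only if it holds for all $V\in\Z+p\sigma$. It therefore holds for all $V$.
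\end{proof}

We identify the ring $R_0$ with $\MM$ by means of $\Re$.

\section{Bredon motivic cohomology of \texorpdfstring{$\A(\sigma)\setminus\{0\}$}{the punctured line}}\label{sec:U}

\begin{lemma}\label{lem:unit}
The ring $H^{\star,\star}_{C_2}(U)$ contains a unit $\xi_U$ of bidegree $(-2+2\sigma,-1+\sigma)$.
\end{lemma}

\begin{proof}
The map
\[
U\times\A^1\to U\times\A(\sigma),\qquad (z,t)\mapsto(z,tz),
\]
is an isomorphism of equivariant line bundles over $U$. The Thom spaces of these bundles are $U_+\wedge T$ and $U_+\wedge T^\sigma$, so their reduced cohomologies are isomorphic as graded $H^{\star,\star}_{C_2}(U)$-modules. By the suspension isomorphism, the first is free on a generator of bidegree $(2,1)$, and the second is free on a generator of bidegree $(2\sigma,\sigma)$. The two generators differ by a unit.
\end{proof}

\begin{proposition}\label{prop:U}
Let $w=b+q\sigma$.
\begin{enumerate}
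\item If $\dim w<0$, then $R_w(U)=0$.
\item If $\dim w=0$, then $R_w(U)$ is the free $\MM$-module on $\xi_U^{-b}$.
\item If $\dim w>0$, then $\Re\colon R_w(U)\to H^\star_\Br(U(\C))$ is bijective.
\end{enumerate}
\end{proposition}

\begin{proof}
Multiplication by $\xi_U^q$ is an isomorphism $R_{b+q}(U)\to R_w(U)$. Realization takes it to multiplication by the unit $\Re(\xi_U)^q$. So all three statements follow from Proposition \ref{prop:integer}.
\end{proof}

\section{Bredon motivic cohomology of \texorpdfstring{$\C$}{C}}\label{sec:C}

We first fix $b$ and use the Gysin sequence to vary $q$.

\begin{proposition}\label{prop:additive}
Let $w=b+q\sigma$.
\begin{enumerate}
\item If $b\geq0$ and $\dim w\geq0$, then $\Re\colon R_w\to\MM$ is bijective.
\item If $\dim w<0$, then $a\colon R_w\to R_w$ and $e\colon R_{w-\sigma}\to R_w$ are bijective. If in addition $b\leq0$, then $R_w=0$.
\item There is a unique $\xi\in R_{-1+\sigma}$ with $\pi^*\xi=\xi_U$. If $b\leq0$, then $\xi\colon R_w\to R_{w-1+\sigma}$ is bijective.
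\end{enumerate}
\end{proposition}

\begin{proof}
(1) Suppose $\dim w>0$, and compare \eqref{eqn:e} with its realization. By Proposition \ref{prop:U}(3) and the five lemma, $\Re$ is bijective on $R_w$ if and only if it is bijective on $R_{w-\sigma}$. For fixed $b\geq0$, the assertions for the various $q\geq-b$ are thus equivalent. The one for $q=0$ is Proposition \ref{prop:integer}(3).

(2) If $\dim w<0$, then $H^{*,\dim w}(\C)=0$ and $R_w(U)=0$. So $a$ and $e$ are bijective by \eqref{eqn:a} and \eqref{eqn:e}. To prove the vanishing for a given $b\leq0$, it now suffices to find one $q<-b$ with $R_{b+q\sigma}=0$. If $b<0$, take $q=0$ and use Proposition \ref{prop:integer}(1). If $b=0$, take $q=-1$: the map $\pi^*$ is bijective in weight $0$, so $R_{-\sigma}=0$ by \eqref{eqn:e}.

(3) Since $R_{-1}=0$, the map $\pi^*$ is bijective in weight $-1+\sigma$. This gives $\xi$. Multiplication by $\xi$ maps the Gysin sequence for $w$ to the one for $w-1+\sigma$, and is bijective on the terms belonging to $U$. By the five lemma, whether $\xi\colon R_w\to R_{w-1+\sigma}$ is bijective does not depend on $q$. If $b\leq0$ and $q=-1$, its source and target both vanish by (2).
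\end{proof}

By part (1), there are unique classes $\tau_\sigma\in H^{0,\sigma}_{C_2}(\C)$ and $\mu\in H^{0,1-\sigma}_{C_2}(\C)$ that realize to $1$. The class $\Re(\xi)$ pulls back to a unit in the nonzero ring $H^\star_\Br(U(\C))$. It is therefore the nonzero element $u^2$ of $\MM$ in degree $-2+2\sigma$. Since $\Re$ is injective in the weights $0$ and $\sigma$, we obtain
\begin{equation}\label{eqn:relations}
\xi\mu=u^2
\qquad\text{and}\qquad
e=a^2\tau_\sigma.
\end{equation}

\begin{proposition}\label{prop:positive}
The classes $\xi$, $\tau_\sigma$, and $\mu$ define an isomorphism of $\MM$-algebras
\[
\MM[\xi,\tau_\sigma,\mu]/(\xi\mu-u^2)\xrightarrow{\ \cong\ }\bigoplus_{\dim w\geq0}R_w.
\]
\end{proposition}

\begin{proof}
Let $\dim w\geq0$. If $b\geq0$, then $R_w$ is free over $\MM$ on $\mu^b\tau_\sigma^{b+q}$ by Proposition \ref{prop:additive}(1). If $b<0$, then $\xi^{-b}\colon R_{(b+q)\sigma}\to R_w$ is bijective by Proposition \ref{prop:additive}(3), so $R_w$ is free on $\xi^{-b}\tau_\sigma^{b+q}$. Thus the monomials not divisible by $\xi\mu$, which span the source over $\MM$, map bijectively to a basis of the target.
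\end{proof}

Next we treat the weights of dimension $-1$. Put $N_i=R_{i-(i+1)\sigma}$ for $i\geq0$.

\begin{proposition}\label{prop:negative}
For $i\geq0$ there are $\MM$-linear isomorphisms $\phi_i\colon\B_i\to N_i$, preserving cohomological degree, such that for $i\geq1$ and $x\in\B_i$,
\[
\mu\,\phi_i(x)=\phi_{i+1}(x),\qquad
\xi\,\phi_i(x)=\phi_{i-1}(u^2x),\qquad
\tau_\sigma\,\phi_i(x)=\beta_i(x)\,\mu^i.
\]
\end{proposition}

\begin{proof}
Both $\B_0$ and $N_0$ vanish, so let $i\geq1$. By \eqref{eqn:relations} we have $\pi^*\mu=u^2\xi_U^{-1}$. By Propositions \ref{prop:U}(2) and \ref{prop:positive}, the Gysin sequence for $w=i-i\sigma$ is therefore
\begin{equation}\label{eqn:key}
\cdots\to N_i\xrightarrow{\ e\ }\MM\{\mu^i\}\xrightarrow{\ u^{2i}\ }\MM\{\xi_U^{-i}\}\xrightarrow{\ \partial\ }N_i\to\cdots.
\end{equation}
Invert $a$. This preserves exactness, and does not change $N_i$ by Proposition \ref{prop:additive}(2). As $u$ is not a zero divisor in $\MM[a^{-1}]=\Z/2[a^{\pm1},u]$, the result is a short exact sequence
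\[
0\to\MM[a^{-1}]\xrightarrow{\ u^{2i}\ }\MM[a^{-1}]\to N_i\to0.
\]
So $N_i$ is cyclic over $\MM[a^{-1}]$, with annihilator $(u^{2i})$ and generator $y_i=\partial(\xi_U^{-i})$. The cohomological degree of $y_i$ is $(2i-2i\sigma)+(1-2\sigma)$, which is the degree of $g_i$. By (M1), setting $\phi_i(g_i)=y_i$ defines an $\MM[a^{-1}]$-linear isomorphism.

The first two formulas are $\MM[a^{-1}]$-linear in $x$, so it suffices to check them for $x=g_i$. Linearity of $\partial$ gives
\[
\mu y_i=u^2y_{i+1}\qquad\text{and}\qquad \xi y_{i+1}=y_i.
\]
Since $g_i=u^2g_{i+1}$, these are the required identities. The remaining case, $\xi y_1=0$, holds because $N_0=0$.

For the third formula, recall that $e=a^2\tau_\sigma$ and that $a$ is bijective on $N_i$. Hence $\tau_\sigma N_i=eN_i$. By \eqref{eqn:key} this is the kernel of $u^{2i}$ on $\MM\{\mu^i\}$, which is $\beta_i(\B_i)\mu^i$ by (M2). The two sides of the formula are thus degree-preserving maps $\B_i\to\MM\{\mu^i\}$ with the same image. In each degree the source and the target are $0$ or $\Z/2$, by (M3), so the two maps are equal.
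\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:positive} identifies the first summand with the part of the ring where $\dim w\geq0$.

Suppose $\dim w<0$. By Proposition \ref{prop:additive}(2), $R_w$ vanishes unless $w=i-(i+j)\sigma$ with $i,j\geq1$. By the same proposition and the relation $e=a^2\tau_\sigma$, the map $\tau_\sigma\colon R_{w-\sigma}\to R_w$ is bijective. For $x\in\B_i$, define $x\,\mu^i/\tau_\sigma^j$ to be the unique element of $R_{i-(i+j)\sigma}$ whose product with $\tau_\sigma^{j-1}$ is $\phi_i(x)$. This identifies the second summand, as an $\MM$-module, with the part of the ring where $\dim w<0$.

Rule (iii) holds by construction. Rules (i), (ii), and (iv) for $j=1$ are Proposition \ref{prop:negative}. Rules (i) and (ii) for larger $j$ reduce to this case on multiplying by $\tau_\sigma^{j-1}$.

Finally, let $y\in\B_i\{\mu^i/\tau_\sigma^j\}$, and let $z$ be any element of the second summand. By (iii) and (iv), $\tau_\sigma^jy$ lies in $\NC\cdot\mu^i$, so it is killed by a power of $a$. Hence $e^my=0$ for some $m$. By Proposition \ref{prop:additive}(2) we can write $z=e^mz'$. Then $yz=(e^my)z'=0$, which proves (v).
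\end{proof}

\begin{remark}
The cohomology of $\EGt C_2=\colim_m T^{m\sigma}$, an input to the proof in \cite{HVO24}, is now a consequence. The groups $\rH^{V,w}_{C_2}(T^{m\sigma})=H^{V-2m\sigma,w-m\sigma}_{C_2}(\C)$ form a tower whose maps are multiplication by $e$, and these maps are bijective for large $m$. Hence $\rH^{\star,b+q\sigma}_{C_2}(\EGt C_2)$ is $\B_b$ for $b\geq1$ and zero for $b\leq0$. It follows that $H^{\star,w}_{C_2}(\EG C_2)\cong R_w$ for $b\leq0$. If one also invokes the periodicity theorem \cite[Theorem 5.4]{HVO19}, this gives $H^{\star,\star}_{C_2}(\EG C_2)\cong\MM[\xi^{\pm1},\tau_\sigma]$.
\end{remark}

\section{Bredon motivic cohomology of algebraically closed fields}\label{sec:fields}

In \cite{HVO24} the passage to other fields rests on a rigidity theorem for all smooth $C_2$-schemes. We do not reprove that theorem, since for the coefficient ring the two exact sequences suffice.

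\begin{theorem}\label{thm:fields}
If $k\subset K$ are algebraically closed fields of characteristic zero, then base change is a ring isomorphism $H^{\star,\star}_{C_2}(k)\to H^{\star,\star}_{C_2}(K)$.
\end{theorem}

\begin{proof}
Base change is multiplicative and is compatible with (A), (B), \eqref{eqn:a}, and \eqref{eqn:e}. By \eqref{eqn:suslin}, it is bijective on the motivic cohomology of the point and of $\Gm$. The induction in the proof of Proposition \ref{prop:integer} shows that it is bijective on the Bredon motivic cohomology of the point and of $U$ in integer weights. The proof of Lemma \ref{lem:unit} works over $k$, and $\xi_U$ remains a unit over $K$. So base change is bijective for $U$ in every weight. By the five lemma applied to \eqref{eqn:e}, its bijectivity for the point in weight $b+q\sigma$ does not depend on $q$, and we have just seen that it holds for $q=0$.
\end{proof}

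\begin{corollary}
Theorem \ref{thm:main} holds with $\C$ replaced by any algebraically closed field $K$ of characteristic zero.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:fields} to embeddings $\overline{\mathbb{Q}}\subset\C$ and $\overline{\mathbb{Q}}\subset K$.
\end{proof}

\end{document}
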